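# Constrained Shortest Paths in Almost-Linear Time: Partially Dynamic Digraphs and Length-Bounded Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider directed $m$-edge graphs in which every edge has a constant number $k$ of weights, such as length, delay and hop count, and a path has to respect a budget for each of them. For $k=1$, approximate single-source distances can be maintained under edge deletions or edge insertions in almost-linear total time [Cui et al. 2026]. To our knowledge no such result was known for $k\ge 2$, not even for hop-bounded shortest paths. We obtain two deterministic algorithms.

1. We maintain, under deletions or under insertions, a data structure that decides in constant time whether a given node can be reached from the source within given budgets, up to a factor of $1+\epsilon$ in each budget. For weights in $\{1,\dots,W\}$ its total update time is $m^{1+o(1)}\epsilon^{-O(k)}\log^k(2W)$.
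2. For every fixed $\epsilon>0$ and polynomially bounded input numbers, we compute in time $m^{1+o(1)}$ a flow whose value is at least $1-\epsilon$ times that of a maximum length-bounded flow, and which exceeds the length bound by a factor of at most $1+\epsilon$. The earlier approximation schemes we know of for digraphs take at least quadratic time or depend polynomially on the length bound.

Our data structure borrows a rule from the monotone Even–Shiloach tree of Henzinger, Krinninger and Nanongkai, whose levels move in one direction only. We define layers of such levels that certify the existence of a path within several budgets, although no such path is stored.

## 1 Introduction

A useful path often has to be good in several respects at once. A route should be cheap and fast, and it may be allowed only a limited number of hops. Such side constraints make the shortest path problem NP-hard, and approximation schemes for them have been studied for decades. We ask whether they make the problem harder to approximate when the graph changes. A graph is *decremental* if it undergoes only edge deletions, *incremental* if it undergoes only insertions, and *partially dynamic* in either case.

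### 1.1 The Problem

Let $G$ be a partially dynamic digraph with $n$ nodes and a source $s$, and let $m\ge n$ bound the number of edges that are ever present. Every edge has a weight vector $w(e)\in\{1,\dots,W\}^k$, where $k$ is a constant. The weight of a walk is the sum of the weights of its edges, and vectors are compared coordinatewise. In the *constrained shortest paths* problem we support the following operation between updates.

- Query$(t,\beta)$: answer *yes* if some $s$–$t$ path $P$ has $w(P)\le\beta$, and answer *no* if no $s$–$t$ path has $w(P)\le(1+\epsilon)\beta$. Otherwise either answer is allowed.

The budget vector $\beta$ is part of the query, so the data structure represents an approximate Pareto frontier for every node. The case $k=2$ is known as *restricted shortest paths*. We want to minimize the *total update time*, which includes the initialization.

We also consider the packing version of the problem in a static graph with capacities. A *maximum length-bounded flow* is a largest fractional $s$–$t$ flow that uses only paths with $w(P)\le\beta$. Here already $k=1$ is of interest.

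**Previous Results.** For static restricted shortest paths, the classic schemes of Hassin [Has92] and of Lorenz and Raz [LR01] led to a running time of $\tilde O(mn/\epsilon)$. Relaxing both criteria, Bernstein [Ber12] achieved almost-linear time in undirected graphs, and Ashvinkumar, Bernstein and Karczmarz [ABK25] achieved $\tilde O(n^2)$ and $\tilde O(mn^{3/5})$ in digraphs. Recently, Ashvinkumar [Ash26] gave a deterministic near-linear time approximation algorithm for digraphs. Even a linear-time static algorithm needs $\Omega(m^2)$ time in total if it is rerun after every update.

For one criterion, almost-linear total update time in digraphs is due to Liu [Liu25] under insertions, and to Cui, Li, Miao and Wang [CLMW26] under deletions. Running these algorithms on a weighted sum of the criteria can violate a budget by a factor of about $k$.

For length-bounded flows, Altmanová, Kolman and Voborník [AKV20] gave an approximation scheme with running time $\tilde O(m^2\beta/\epsilon^2)$ for unit lengths. The scheme of Haeupler, Hershkowitz and Saranurak [HHS23] takes time $\tilde O(m\cdot\mathrm{poly}(\beta,1/\epsilon))$. Both respect the length bound exactly. If paths of length $(1+\epsilon)\beta$ are allowed, minimum-cost flow and Markov's inequality give almost-linear time, but guarantee only an $\epsilon/(1+\epsilon)$ fraction of the optimum.

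### 1.2 Our Results

For every fixed $\epsilon$, we solve both problems in time that is optimal up to a factor of $m^{o(1)}$. Table 1 gives a comparison.

| Problem | Reference | Total time | Budget factor | Flow value |
|---|---|---|---|---|
| Dynamic paths | Static algorithm after each update | $\Omega(m^2)$ | $1+\epsilon$ | |
| | Weighted sum and [CLMW26] | $m^{1+o(1)}$ | $k+\epsilon$ | |
| | **Theorem 3.1** | $m^{1+o(1)}$ | $1+\epsilon$ | |
| Flows | [AKV20], unit lengths | $\tilde O(m^2\beta)$ | $1$ | $1-\epsilon$ |
| | [HHS23] | $\tilde O(m\,\mathrm{poly}(\beta))$ | $1$ | $1-\epsilon$ |
| | Minimum-cost flow | $m^{1+o(1)}$ | $1+\epsilon$ | $\epsilon/(1+\epsilon)$ |
| | **Theorem 4.1** | $m^{1+o(1)}$ | $1+\epsilon$ | $1-\epsilon$ |

*Table 1: Bounds for digraphs, with fixed $\epsilon$ and polynomially bounded numbers. The earlier flow bounds are for $k=1$.*

**Partially Dynamic Algorithm.** Theorem 3.1 is a deterministic reduction to ordinary partially dynamic single-source shortest paths (SSSP), and it holds against an adaptive adversary. Under insertions the data structure also reports walks. Under deletions it only answers queries, because the SSSP algorithm we use reports no paths.

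The factor $1+\epsilon$ is probably needed in every criterion. If queries were exact in one of them, binary search would yield exact distances. Maintaining these in almost-linear time would refute the online matrix-vector conjecture [HKNS15].

**Flow Algorithm.** Theorem 4.1 removes the polynomial dependence on the length bound, at the price of relaxing that bound by $1+\epsilon$. It holds for any constant number of budgets. Its dependence on $1/\epsilon$ is quasi-polynomial, and the time remains $m^{1+o(1)}$ for $\epsilon\ge 2^{-(\log m)^{0.3}}$. We have not optimized the exponents in either theorem, and they are large.

### 1.3 Techniques

**Review of the Monotone Even–Shiloach Tree.** The Even–Shiloach tree [ES81] gives every node a level and charges its work to level increases. Henzinger, Krinninger and Nanongkai [HKN16] run it on an auxiliary graph in which edges may appear although the input graph only loses edges. Their rule is that a level is never lowered, even if a smaller value has become available. They bound the levels from above by induction along a shortest path of the input graph, cut into short segments. The induction relies on *persevering* paths, which have been present since the start and are therefore unaffected by the ignored decreases. We use the rule and the persevering-path argument, and our induction over short segments resembles theirs.

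#### 1.3.1 Monotone Layers for Dynamic Paths

Weighted sums alone do not suffice. Among three paths of weights $(10,10)$, $(1,18)$ and $(18,1)$, the first is not shortest for any weighted sum. A natural remedy is to advance in many short steps and to group the nodes by the weight of the path on which they were reached. But after a deletion, the best path for a weighted sum may be replaced by one that is *better* in some criterion. Nodes then enter new groups, and the SSSP instances rooted at these groups see insertions. We cannot just ignore them, since the node may have left its old group.

We therefore give the groups a different meaning. Layer $j$ has a node set $S(j,b)$ for every rounded budget $b$. Roughly, $v\in S(j,b)$ if there is a small step $y$ such that, for **every** direction $x$, the distance from $S(j-1,b-y)$ to $v$ under the weights $x\cdot w$ is at most $x\cdot y$. Different directions may be witnessed by different paths. We test this condition on monotone levels, so the sets only shrink under deletions. A persevering path within the budget witnesses all directions at all times, and thus its nodes never leave their sets.

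It remains to extract a single good path. We walk backward through the layers, and in each step we take the overspending accumulated so far as the direction $x$. The next error then has essentially nonpositive inner product with the current one. Hence the *squares* of the errors add up, and the total error is small compared to the budget. This choice of direction is the strategy from Blackwell's approachability theorem [Bla56].

#### 1.3.2 Monotone Doubling for Flows

Multiplicative weights turn a crude approximation of the flow value into a $(1-\epsilon)$-approximation, provided that we can handle the edge prices as one more criterion. For a single step in a single direction, a crude approximation is a minimum-cost flow computation.

To join two sequences of steps, we must find middle nodes at which flow can arrive and then continue in every direction. Each candidate has a demand that doubles as long as all these requirements can be met. After its first failure the node is dropped for good, even if a later computation could serve it. Every failure comes with a bottleneck that remains valid, and together these bottlenecks bound the optimum.

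### 1.4 Related Work

Weighted sums for constrained paths go back at least to Handler and Zang [HZ80]. Xue et al. [XZTT08] give static schemes for $k$ criteria. The closest static work is [ABK25, Ash26], and we claim no new result for static restricted shortest paths. In decremental graphs, Bernstein [Ber16] competes with the best $h$-hop path in time $\tilde O(mh)$, without keeping the number of hops close to $h$. The decremental algorithm of [CLMW26] extends the single-pair algorithm of van den Brand et al. [BCK+24].

Length-bounded flows are studied systematically by Baier et al. [BEH+10]. Fleischer and Skutella [FS07] use the version with a relaxed length bound for flows over time. For undirected graphs there are flow emulators and shortcuts with few steps [HHL+24, HJL+25]. Our routers in Section 4 resemble the cutmatches of [HHS23], and raising variables geometrically until they are blocked is familiar from parallel packing algorithms [LN93]. Our final boosting step follows Garg and Könemann [GK07]; a similar use appears in [HHL+24].

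## 2 Background

### 2.1 Basic Definitions

Throughout, $0<\epsilon\le1$, and constants in $O(\cdot)$ may depend on $k$. We write $\mathbf 1$ for the all-ones vector and $\|\cdot\|$ for the Euclidean norm. A *path* is a walk without repeated nodes, and it may consist of a single node.

A *flow* $f$ is a finite list of walks with positive amounts. Its *value* $|f|$ is the sum of the amounts. The *load* $f(e)$ is the total amount on the edge $e$, counted with multiplicity. Given capacities $u$, the flow is *feasible* if $f(e)\le u(e)$ for all $e$. Removing the cycles from a walk increases neither weights nor loads, so allowing walks does not change any optimum.

### 2.2 Tools

**Fact 2.1** ([CLMW26, Theorems 1.1 and 1.2]). *Consider a partially dynamic digraph with a fixed root $r$ and integer weights in $[1,W']$, in which $m'$ bounds the number of nodes and of edges ever present. For $0<\gamma\le1$, a deterministic data structure explicitly maintains estimates $\delta(v)$ with $d(r,v)\le\delta(v)\le(1+\gamma)d(r,v)$ in total time $m'^{1+o(1)}\gamma^{-1}\log(2W')$. In the incremental case it also reports a $(1+\gamma)$-approximate shortest path in time linear in its number of edges.*

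Since the estimates are explicit, we can observe all their changes within the same time bound. They need not be monotone.

**Fact 2.2** ([BCK+23]). *In a digraph with $m'$ edges, integral capacities and demands bounded by $U'$, and integral costs of absolute value at most $C'$, a minimum-cost flow can be computed deterministically in time $m'^{1+o(1)}\log(2U')\log(2C')$.*

One more call yields optimal potentials, that is, numbers $\pi(v)$ with $\pi(v')-\pi(v)\le c(v,v')$ for every residual edge $(v,v')$ of cost $c(v,v')$. Add to the residual graph a root with zero-cost edges to all nodes, and send one unit to every node, with large capacities. All edges that carry flow lie on shortest paths from the root. A search along them gives the distances, which we take as $\pi$.

**Fact 2.3** (Dynamic trees [ST83]). *An acyclic single-source single-sink flow, given by its loads on $m'$ edges, can be implicitly decomposed into at most $m'$ paths with $\tilde O(m')$ operations. For each path we obtain its amount, its first and last edge, and its total weight under $O(1)$ weight functions. Given new amounts for these paths, the resulting loads can be computed with $\tilde O(m')$ operations.*

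For the first part, run the blocking flow algorithm of [ST83] with the loads as capacities. For the second, repeat the run and add the new amount along each path when it is found.

## 3 Partially Dynamic Constrained Shortest Paths in $m^{1+o(1)}$ Total Time

**Theorem 3.1** (Main result of Section 3). *For every constant $k$ there is a deterministic data structure for constrained shortest paths in partially dynamic digraphs with constant query time and total update time $m^{1+o(1)}\epsilon^{-O(k)}\log^k(2W)$. In the incremental case, after answering yes to Query$(t,\beta)$, it can report an $s$–$t$ walk of weight at most $(1+\epsilon)\beta$ in time $\epsilon^{-O(k)}$ per edge.*

Section 3.1 contains the static arguments, which we use again in Section 4. Section 3.2 describes the data structure for one scale of budgets, and Section 3.3 combines the scales.

### 3.1 Balanced Walks

In this subsection the weights may be arbitrary positive numbers. Let $q$ be the smallest power of two with $q\ge 432k^3/\epsilon$, and set
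$$K=q^4,\qquad R=\Big\lfloor \frac{q^5}{4k}\Big\rfloor,\qquad X_0=5kq^3,\qquad X=25k^2q^4,\qquad \Delta=12k^2X .$$
A budget will correspond to about $R$ units, and a path will be cut into $K$ pieces of at most $q$ units each. Since $K+X+2\le27k^2q^4$ and $R\ge q^5/(8k)$,
$$(K+X+2)/R\le\epsilon/2. \tag{1}$$

Fix a *scale* $\sigma\in\mathbb R_{>0}^k$. The *scaled graph* $\hat G$ omits every edge $e$ with $w(e)\not\le\sigma$. It replaces every other edge $e$ by a directed path of $R$ edges, each with the weight vector $\hat w$ given by
$$\hat w_i=\frac{\lceil nR\,w_i(e)/\sigma_i\rceil}{nR}\in(0,1].$$
The graph $\hat G$ has $O(mR)$ nodes and edges. We identify its walks between original nodes with the corresponding walks of $G$. Every such walk $Q$ has $\hat w_i(Q)\ge Rw_i(Q)/\sigma_i$. If $Q$ is a path, then also $\hat w_i(Q)\le Rw_i(Q)/\sigma_i+1$.

Let $\mathcal B_j=\{0,\dots,jq\}^k$. The next two definitions describe the paths we compete with and the walks we find.

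**Definition 3.2** ($(j,b)$-path). For $b\in\mathcal B_j$, a path of $\hat G$ is a *$(j,b)$-path* if it can be cut into $j$ consecutive, possibly empty, pieces $P_1,\dots,P_j$ such that $\hat w(P_h)\le y_h$ for some $y_1,\dots,y_j\in\mathcal B_1$ with sum $b$.

**Definition 3.3** (Balanced walk). A *state* is a vector in $\mathcal X=\{X_0,\dots,X\}^k$. A state $x$ is *$j$-safe* if $\|x\|^2+j\Delta\le X^2$. A walk $Q$ of $\hat G$ is *$(j,b,x)$-balanced* with *exit state* $x'\in\mathcal X$ if
$$x+\hat w(Q)-b\le x'\qquad\text{and}\qquad\|x'\|^2\le\|x\|^2+j\Delta .$$

A state records the overspending so far, on top of an offset $X_0$. The offset ensures that no criterion is neglected when the state is used as a direction. The initial state $x^0=X_0\mathbf 1$ is $K$-safe, because $kX_0^2+K\Delta=kq^2X+12k^2q^4X\le X^2$.

**Observation 3.4** (Concatenation). *Let $Q$ be $(j,b,x)$-balanced with exit state $x'$. If $x$ is $(j+j')$-safe, then $x'$ is $j'$-safe. If $Q'$ is $(j',b',x')$-balanced with exit state $x''$, then a concatenation of $Q$ and $Q'$, in either order, is $(j+j',b+b',x)$-balanced with exit state $x''$.*

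Both claims follow by adding the defining inequalities. We now show that a bound on one weighted sum suffices for one step.

**Lemma 3.5** (One step). *Let $x$ be a $1$-safe state and let $y\in\mathcal B_1$. Every walk $Q$ with $x\cdot\hat w(Q)\le x\cdot y+X$ is $(1,y,x)$-balanced, with the exit state given by $x'_i=\max\{X_0,\lceil x_i+\hat w_i(Q)-y_i\rceil\}$.*

*Proof.* Let $z=\hat w(Q)$ and $p=x+z-y$, so that $p\le x'$. We have $X_0\sum_iz_i\le x\cdot z\le 2kqX$, and hence $\|z\|\le\sum_i z_i\le10k^2q^2$. Since $z\cdot y\ge0$,
$$\|p\|^2\le\|x\|^2+2x\cdot(z-y)+\|z\|^2+\|y\|^2\le\|x\|^2+2X+4k^2X+X .$$
Moreover, $0<X_0-q\le p_i\le2X$ for every $i$. If $x'_i=X_0$, then $(x_i')^2-p_i^2\le2X_0q\le X$. Otherwise $(x_i')^2-p_i^2\le2p_i+1\le5X$. Therefore
$$\|x'\|^2\le\|x\|^2+(4k^2+5k+3)X\le\|x\|^2+\Delta\le X^2 .$$
In particular $x'\le X\mathbf 1$, so $x'$ is a state. ∎

For a budget $\beta$ with $\beta\le\sigma\le2\beta$, define $b(\beta)_i=\lceil R\beta_i/\sigma_i\rceil+K+1$. As $R+K+1\le Kq$, we have $b(\beta)\in\mathcal B_K$.

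**Lemma 3.6** (Budgets). *Let $\beta\le\sigma\le2\beta$.*

1. *Every path $P$ of $G$ with $w(P)\le\beta$ is a $(K,b(\beta))$-path of $\hat G$.*
2. *Every $(K,b(\beta),x^0)$-balanced walk $Q$ between original nodes has $w(Q)\le(1+\epsilon)\beta$.*

*Proof.* (1) No edge of $P$ is omitted from $\hat G$. Call the sum of the coordinates of $\hat w$ the *size*. An edge of $\hat G$ has size at most $k$, and $P$ has size at most $k(R+1)\le q^5/2$. Cut $P$ greedily into maximal pieces of size at most $q$. Every piece but the last has size more than $q-k\ge q/2$, so there are at most $K$ pieces. Add empty pieces until there are exactly $K$.

The vectors $y_h=\lceil\hat w(P_h)\rceil$ lie in $\mathcal B_1$, and their sum is at most $\hat w(P)+K\mathbf 1\le b(\beta)$. Since $b(\beta)\in\mathcal B_K$, we can increase them within $\mathcal B_1$ until their sum equals $b(\beta)$.

(2) By Definition 3.3, $\hat w(Q)\le b(\beta)+X\mathbf 1$. With (1) we get
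$$w_i(Q)\le\frac{\sigma_i}{R}\,\hat w_i(Q)\le\beta_i+\sigma_i\,\frac{K+X+2}{R}\le(1+\epsilon)\beta_i. \qquad ∎$$

### 3.2 Maintaining Monotone Layers

We keep the scale $\sigma$ fixed. An update of $G$ causes at most $R$ updates of the same kind in $\hat G$. In the incremental case we allocate the subdivision nodes in advance.

**Implementation.** Let $\Lambda=kqX+3$. This is the depth up to which we keep levels. Note that $x\cdot y\le\Lambda-3$ for all $x\in\mathcal X$ and $y\in\mathcal B_1$. We maintain a node set $S(j,b)$ for all $0\le j\le K$ and $b\in\mathcal B_j$, starting with $S(0,0)=\{s\}$.

For every $j<K$, $b\in\mathcal B_j$ and $x\in\mathcal X$, let $H(j,b,x)$ be the graph $\hat G$ with edge weights $x\cdot\hat w(e)$, together with a new root. The root has an edge of weight $1/(nR)$ to every node of $S(j,b)$. Multiplied by $nR$, all weights are integers in $[1,kXnR]$. We run Fact 2.1 on this graph with $\gamma=1/\Lambda$, and denote its estimates, in the unmultiplied units, by $\delta(v)$.

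Every node has a *level* $\ell_{j,b,x}(v)$, which is initially $\min\{\Lambda,\lceil\delta(v)\rceil\}$. When this quantity changes, we apply the *monotone rule*:

- In the decremental case, the level takes the new value only if the new value is larger.
- In the incremental case, the level takes the new value only if the new value is smaller.

The levels define the sets of the next layer. For $j\ge1$,
$$v\in S(j,b)\iff \exists\, y\in\mathcal B_1\text{ with }b-y\in\mathcal B_{j-1}\ \ \forall x\in\mathcal X:\ \ \ell_{j-1,b-y,x}(v)\le x\cdot y+2. \tag{2}$$

**Order of Updates.** We process the initialization and every update in the order $j=0,1,\dots,K-1$. The graphs of layer $j$ first receive the changes of $\hat G$ and of the sets $S(j,\cdot)$. Then we update the levels of layer $j$. Finally, for every node with a changed level, we re-evaluate (2) for all sets of layer $j+1$.

**Analysis.** We first check that Fact 2.1 applies.

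**Observation 3.7.** *If $G$ is decremental, so is every $H(j,b,x)$. If $G$ is incremental, so is every $H(j,b,x)$.*

*Proof.* We use induction on $j$. The set $S(0,0)$ is fixed. In the decremental case the levels of layer $j-1$ never decrease, so a test in (2) that has failed keeps failing. Thus $S(j,b)$ only loses nodes, and the root only loses edges. The incremental case is symmetric. ∎

**Lemma 3.8** (Levels). *Let $d$ be the current distance from the root to $v$ in $H(j,b,x)$, and let $\ell=\ell_{j,b,x}(v)$.*

1. *If $\ell<\Lambda$, then $d\le\ell$.*
2. *If $d\le L+1$ for an integer $L\le\Lambda-3$, then $\ell\le L+2$.*

*Proof.* An estimate taken when the distance is at most $L+1$ is at most $(1+1/\Lambda)(L+1)\le L+2$.

In the decremental case, $\ell$ is the maximum of $\min\{\Lambda,\lceil\delta(v)\rceil\}$ over all times so far. The current estimate gives the first claim. By Observation 3.7, the current shortest path has been present at all earlier times, which gives the second.

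In the incremental case, $\ell$ is the minimum of these values. The current estimate gives the second claim. A shortest path from the time at which the minimum was attained is still present, which gives the first. ∎

**Lemma 3.9** (Completeness). *If the current graph $\hat G$ has a $(j,b)$-path from $s$ to $v$, then $v\in S(j,b)$.*

*Proof.* We use induction on $j$. For $j=0$ we have $v=s$. For $j\ge1$, let the last piece $P_j$ start at $v'$, and let $y=y_j$. The other pieces form a $(j-1,b-y)$-path, so $v'\in S(j-1,b-y)$.

Let $x$ be any state. In $H(j-1,b-y,x)$, the root edge to $v'$ followed by $P_j$ has weight at most $x\cdot y+1$. By Lemma 3.8(2), the level of $v$ is at most $x\cdot y+2$. Thus $y$ satisfies (2). ∎

**Lemma 3.10** (Soundness). *If $v\in S(j,b)$, then for every $j$-safe state $x$ the current graph $\hat G$ has a $(j,b,x)$-balanced walk from $s$ to $v$.*

*Proof.* We use induction on $j$. For $j=0$, take the empty walk with exit state $x$. For $j\ge1$, let $y$ satisfy (2). By Lemma 3.8(1), the distance of $v$ in $H(j-1,b-y,x)$ is at most $x\cdot y+2$.

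Take any $(1+\gamma)$-approximate shortest path to $v$ in this graph and remove its root edge. We obtain a path $Q$ from some $v'\in S(j-1,b-y)$ to $v$ with $x\cdot\hat w(Q)\le x\cdot y+3$. By Lemma 3.5, $Q$ is $(1,y,x)$-balanced, and its exit state $x'$ is $(j-1)$-safe. The induction hypothesis gives a $(j-1,b-y,x')$-balanced walk from $s$ to $v'$. Append $Q$ to it and apply Observation 3.4. ∎

**Lemma 3.11** (Running time). *The layers for one scale are maintained in total time $m^{1+o(1)}q^{O(k)}$.*

*Proof.* There are at most $K|\mathcal B_K||\mathcal X|=O(q^{9k+4})$ graphs $H(j,b,x)$. By Observation 3.7, each is partially dynamic and has $O(mq^5)$ nodes and edges overall. Since $1/\gamma=O(q^5)$, Fact 2.1 takes time $m^{1+o(1)}q^{O(1)}$ for each of them. By the monotone rule, every level changes at most $\Lambda$ times. After a change, we re-evaluate (2) for one node by exhaustive search in time $q^{O(k)}$. ∎

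### 3.3 Putting Everything Together

*Proof of Theorem 3.1.* We maintain the layers for every scale whose coordinates are powers of two in $[1,2nW]$, and we store the sets as bit arrays. There are $O(\log^k(2nW))$ scales and $q=O(1/\epsilon)$, so Lemma 3.11 gives the time bound.

Consider Query$(t,\beta)$ with $t\neq s$. If some $\beta_i<1$, we answer no. Otherwise we reduce every coordinate of $\beta$ to at most $nW$, which excludes no path. We choose a scale with $\beta\le\sigma\le2\beta$ and answer yes if and only if $t\in S(K,b(\beta))$.

If there is an $s$–$t$ path of weight at most $\beta$, the answer is yes by Lemmas 3.6(1) and 3.9. If the answer is yes, then Lemma 3.10 with $x=x^0$ and Lemma 3.6(2) give an $s$–$t$ walk, and hence a path, of weight at most $(1+\epsilon)\beta$.

In the incremental case the proof of Lemma 3.10 is an algorithm. Each of its $K$ steps finds $y$ in time $q^{O(k)}$, asks Fact 2.1 for one path, and computes the exit state. Every edge of the reported walk corresponds to $R$ edges of these paths. ∎

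The usual formulation of restricted shortest paths follows.

**Corollary 3.12.** *Let every edge have a length and a delay in $\{1,\dots,W\}$, and fix a delay bound $D$. In total time $m^{1+o(1)}\epsilon^{-O(1)}\log^2(2W)$ we can explicitly maintain, for every node $t\ne s$ of a partially dynamic digraph, a value $\lambda(t)$ with the following properties. It is at most $1+\epsilon$ times the minimum length of an $s$–$t$ path of delay at most $D$. If it is finite, some $s$–$t$ path has length at most $\lambda(t)$ and delay at most $(1+\epsilon)D$.*

*Proof.* Use Theorem 3.1 with $\epsilon'=\epsilon/3$. Let $L$ be the smallest power of $1+\epsilon'$ in $[1,2nW]$ for which Query$(t,(L,D))$ answers yes, or $\infty$ if there is none. Set $\lambda(t)=(1+\epsilon')L$. Each of these answers is a stored bit that changes at most once, so one heap per node maintains $L$. ∎

## 4 Length-Bounded Flows in $m^{1+o(1)}$ Time

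In this section $G$ is static, has capacities $u(e)\in\{1,\dots,U\}$, and $U,W\le m^{O(1)}$. Let $s\ne t$, and let $\mathrm{OPT}$ be the largest value of a feasible flow on $s$–$t$ paths of weight at most $\beta$. Then $\mathrm{OPT}=0$ or $1\le\mathrm{OPT}\le mU$.

**Theorem 4.1** (Main result of Section 4). *For every constant $k$, a deterministic algorithm computes the edge loads of a feasible flow of value at least $(1-\epsilon)\mathrm{OPT}$ on $s$–$t$ walks of weight at most $(1+\epsilon)\beta$. Its running time is*
$$m^{1+o(1)}\,(\epsilon^{-1}\log m)^{O(\log^2(2/\epsilon))}.$$

### 4.1 A Router for One Step

We work in $\hat G$ for the scale $\sigma=\beta$. Every edge of $\hat G$ has the capacity of the edge it came from. Let $\hat n=O(mR)$ be a power of two that bounds the number of nodes.

For node sets $A$ and $B$, let $\mathrm{val}_{j,b}(A,B)$ be the supremum of the values of feasible flows on $(j,b)$-paths from $A$ to $B$. This quantity is monotone and subadditive in each of the two sets. It is either $0$ or at least $1$, because any single path can carry one unit.

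**Definition 4.2** (Router). Let $b\in\mathcal B_j$, and let $x$ be $j$-safe. A *$(j,b,x)$-router of quality $\alpha\ge1$* receives node sets $A,B$ and limits $\theta_A,\theta_B$, which are powers of two and may be less than one. It returns a flow $f$ and sets $A'\subseteq A$ and $B'\subseteq B$ of *marked* nodes such that:

1. The flow $f$ is feasible and consists of $(j,b,x)$-balanced walks from $A$ to $B$, each labeled with an exit state. At most $\theta_A$ starts at any node, and at most $\theta_B$ ends at any node.
2. Each of $\theta_A|A'|$, $\theta_B|B'|$ and $\mathrm{val}_{j,b}(A\setminus A',B\setminus B')$ is at most $\alpha|f|$.

The last quantity does not involve the limits. A bottleneck between unmarked nodes therefore remains valid when the limits are raised.

**Lemma 4.3** (One step). *For every $y\in\mathcal B_1$ and every $1$-safe $x$ there is a $(1,y,x)$-router of quality $\alpha_1=3(kqX+1)$ that uses Facts 2.2 and 2.3 a constant number of times.*

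*Proof.* Let $T=x\cdot y+1$, and give every edge of $\hat G$ the cost $c(e)=x\cdot\hat w(e)>0$. Add nodes $s^*$ and $t^*$ and the following edges:

- an edge $(s^*,v)$ of capacity $\theta_A$ and cost $0$ for every $v\in A$;
- an edge $(v,t^*)$ of capacity $\theta_B$ and cost $0$ for every $v\in B$;
- a return edge $(t^*,s^*)$ of cost $-T$ and capacity $2\hat n\theta_A$, which cannot be saturated.

Scale the numbers to integers and compute a minimum-cost circulation, with optimal potentials $\pi$. By optimality, the circulation without the return edge is acyclic, and every $s^*$–$t^*$ path in its support has cost at most $T$. Let $f$ be its decomposition from Fact 2.3. Lemma 3.5 shows that the paths, without their end edges, are balanced, and it provides their exit states. This proves property 1.

For every edge $e=(v,v')$ other than the return edge, let $z(e)=\max\{0,\pi(v')-\pi(v)-c(e)\}$. The optimality conditions give three properties:

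- An edge with $z(e)>0$ is saturated.
- An edge that carries flow has $z(e)+c(e)=\pi(v')-\pi(v)$.
- We have $\pi(t^*)-\pi(s^*)\ge T$, with equality if $|f|>0$.

Writing $u$ also for the capacities of the new edges, we get
$$\sum_e u(e)z(e)=\sum_ef(e)z(e)\le T|f|. \tag{3}$$
Moreover, every $s^*$–$t^*$ path $P$ has $z(P)+c(P)\ge T$.

Mark $v\in A$ if $z(s^*,v)\ge1/3$, and mark $v\in B$ if $z(v,t^*)\ge1/3$. By (3), both $\theta_A|A'|$ and $\theta_B|B'|$ are at most $3T|f|$. A $(1,y)$-path has cost at most $T-1$. If both its ends are unmarked, its own edges must therefore have total $z$-value at least $1/3$. By (3), a feasible flow on such paths has value at most $3T|f|\le\alpha_1|f|$. ∎

### 4.2 Joining Routers

We first repeat a router until every node on one side is either fully served or behind a bottleneck.

**Lemma 4.4** (Serve or drop). *Suppose we have a $(j,b,x)$-router of quality $\alpha$, and let $\rho=\lceil1+4\alpha\ln(2\hat n)\rceil$. Given $A$, $\theta_A$, a node set $Y$ and a power of two $\theta$, at most $2\rho$ calls yield a set $Y^-\subseteq Y$ of dropped nodes, a set $A^*\subseteq A$ of marked nodes, and a flow $g$ on labeled $(j,b,x)$-balanced walks such that:*

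1. *The flow $g$ starts in $A$, delivers exactly $\theta$ to every node of $Y\setminus Y^-$, and delivers nothing elsewhere. Its loads are at most $\rho u$, and at most $\rho\theta_A$ starts at any node.*
2. *Both $\theta_A|A^*|$ and $\mathrm{val}_{j,b}(A\setminus A^*,Y^-)$ are at most $\theta|Y|$.*

*The symmetric statement holds for flow from $Y$ to a set $B$.*

*Proof.* Start with $Z=Y$ and with $g$, $Y^-$ and $A^*$ empty. While $Z\neq\emptyset$, call the router on $A,Z$ with limits $\theta_A,\theta$, and let $(f,A',Z')$ be its output.

- If $\alpha|f|\le\theta|Z|/2$, this is a *cut call*. Add $A'$ to $A^*$, add $Z\setminus Z'$ to $Y^-$, and set $Z=Z'$.
- Otherwise this is a *flow call*. Add $f$ to $g$, and remove from $Z$ every node to which $g$ now delivers at least $\theta$.

In a cut call $\theta|Z'|\le\alpha|f|\le\theta|Z|/2$, so $|Z|$ at least halves. Hence there are at most $1+\log_2\hat n\le\rho$ cut calls, and the sum of $\alpha|f|$ over them is at most $\theta|Y|$. Property 2 follows from Definition 4.2(2), since $\mathrm{val}$ is monotone and subadditive.

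To count the flow calls, let $\Psi=\sum_{v\in Z}(2\theta-g_v)$, where $g_v$ is the amount delivered to $v$. Before each call we have $\theta<\Psi\le2\theta|Z|$. A call delivers at most $\theta$ to a node, so no term becomes negative, and removing nodes from $Z$ does not increase $\Psi$. A flow call thus reduces $\Psi$ by at least $|f|>\theta|Z|/(2\alpha)\ge\Psi/(4\alpha)$. Initially $\Psi\le2\theta\hat n$, so there are at most $\rho$ flow calls. Discarding the surplus of $g$ at the end gives property 1. ∎

Let $N=|\mathcal X|$. Suppose that we have routers of quality $\alpha_j$ for $j$ steps, and let $\rho$ be as in Lemma 4.4 for $\alpha=\alpha_j$. Let $\mu$ be the smallest power of two with $\mu\ge(N+1)\rho$.

**Algorithm 4.5** ($(2j,b,x)$-router). Let $\theta_0=\min\{1,\theta_A,\theta_B\}/(2\hat n)$ and $\theta_i=2^i\theta_0$, and define $I$ by $\theta_I=\hat n\theta_A$. For every *split* $b=b_1+b_2$ with $b_1,b_2\in\mathcal B_j$, let $Y_0$ be the set of all nodes and perform the following rounds for $i=0,\dots,I$.

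1. Apply Lemma 4.4 with the $(j,b_1,x)$-router, from $A$ to $Y_i$, with $\theta=\theta_i$. Call the resulting flow $g$.
2. For every $j$-safe state $x'$, apply Lemma 4.4 with the $(j,b_2,x')$-router, from $Y_i$ to $B$, with $\theta=\theta_i$. Call the resulting flow $g^{x'}$.
3. Let $Y_{i+1}$ consist of the nodes of $Y_i$ that none of these applications dropped.

Choose the split and the round that maximize $M=\theta_i|Y_{i+1}|$. For every $v\in Y_{i+1}$ and every state $x'$, take the part of $g$ that reaches $v$ with exit state $x'$, and continue it with an equal amount of the flow $g^{x'}$ leaving $v$. Divide all amounts by $\mu$ and return the result as $f$.

If $Y_{I+1}\ne\emptyset$ for some split, return $A'=A$ and $B'=\emptyset$. Otherwise let $A'$ be the union of all sets marked in step 1, and let $B'$ be the union of all sets marked in step 2.

**Lemma 4.6** (Joining). *Let $C$ be an upper bound on the number of applications of Lemma 4.4 in Algorithm 4.5. For every $2j$-safe $x$, the algorithm is a $(2j,b,x)$-router of quality $\alpha_{2j}=2C\mu$.*

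*Proof.* By Observation 3.4, every exit state $x'$ in $g$ is $j$-safe, so $g^{x'}$ exists. It sends $\theta_i$ out of every $v\in Y_{i+1}$, which is at least the amount we need. The joined walks are $(2j,b,x)$-balanced and inherit the exit states of their second halves.

Before the division by $\mu$, the loads are at most $(N+1)\rho u$. At most $\rho\theta_A$ starts at any node, and at most $N\rho\theta_B$ ends at any node. This proves property 1 of Definition 4.2, and $|f|=M/\mu$. It remains to bound the three quantities of property 2 by $2CM$.

If $Y_{I+1}\neq\emptyset$ for some split, then $\theta_A|A|\le\theta_I\le M$, and the other two quantities are zero. So assume that, for every split, every node is eventually dropped.

Consider the two quantities that Lemma 4.4(2) bounds for one application. In a round $i\ge1$, both are at most $\theta_i|Y_i|=2\theta_{i-1}|Y_i|\le2M$. In round $0$, both are less than $\min\{1,\theta_A,\theta_B\}$ and are therefore zero. Summing over all applications gives $\theta_A|A'|\le2CM$ and $\theta_B|B'|\le2CM$.

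Now take a feasible flow on $(2j,b)$-paths from $A\setminus A'$ to $B\setminus B'$. For some split, each of its paths consists of a $(j,b_1)$-path to a node $v$, followed by a $(j,b_2)$-path. Assign the path to one application that dropped $v$ for this split.

For an application in step 1, the first halves of the assigned paths form a feasible flow on $(j,b_1)$-paths from unmarked nodes of $A$ to dropped nodes. Their total amount is thus at most $2M$. For an application in step 2, the same argument applies to the second halves. Hence $\mathrm{val}_{2j,b}(A\setminus A',B\setminus B')\le2CM$. ∎

**Proposition 4.7** (Main result of Section 4.2). *For arbitrary positive weights, we can compute the loads of a feasible flow of value at least $\mathrm{OPT}/\alpha$ on $s$–$t$ walks of weight at most $(1+\epsilon)\beta$, where $\alpha=(\epsilon^{-1}\log m)^{O(\log(2/\epsilon))}$. The running time satisfies the bound of Theorem 4.1.*

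*Proof.* Let $h=\log_2K=O(\log(2/\epsilon))$. Lemma 4.3 and $h$ applications of Lemma 4.6 give a $(K,b(\beta),x^0)$-router of quality $\alpha=\alpha_K$. Call it with $A=\{s\}$, $B=\{t\}$, and both limits equal to a power of two in $[mU,2mU]$.

If a node is marked, then $\alpha|f|\ge mU\ge\mathrm{OPT}$. Otherwise $\alpha|f|\ge\mathrm{val}_{K,b(\beta)}(\{s\},\{t\})\ge\mathrm{OPT}$ by Lemma 3.6(1). Lemma 3.6(2) bounds the weights of the walks.

*Number of calls.* Each level of the recursion extends the range of the limits by a factor of at most $2\hat n$ at either end. Thus all limits lie between $(2\hat n)^{-h}$ and $2mU(2\hat n)^h$, and $I=O(h\log\hat n)$ in every call. We can therefore use one bound $C=O(|\mathcal B_K|Nh\log\hat n)$ throughout. It follows that $\alpha_1\le\Gamma$ and $\alpha_{2j}\le\Gamma\alpha_j$ for some $\Gamma=(q\log m)^{O(1)}$, and so $\alpha\le\Gamma^{h+1}$.

A router for $2j$ steps makes at most $2C\rho\le\alpha_{2j}$ recursive calls. Hence there are at most $\Gamma^{h(h+1)}$ calls to Lemma 4.3. Each works on $O(mq^5)$ edges with numbers of $O(h\log\hat n)$ bits and takes time $m^{1+o(1)}q^{O(1)}$.

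*Representation.* We store a walk by its endpoints, its exit state, and either two pointers to its halves or its index in a decomposition from Fact 2.3. To join two lists of walks at a node, we repeatedly match their first entries in the smaller of the two amounts. Every match exhausts an entry. Thus the output of a router has at most as many walks as the outputs of its recursive calls together. Apart from $\tilde O(\hat n)$ operations per recursive call, its own work is near-linear in this number. All amounts are dyadic numbers with $(h\log m)^{O(1)}$ bits.

At the end we pass the amounts down the pointers, and obtain the loads from the second part of Fact 2.3. The total time is $m^{1+o(1)}\Gamma^{O(h^2)}$. ∎

### 4.3 Putting Everything Together

*Proof of Theorem 4.1.* Let $\alpha$ be the value from Proposition 4.7 for $k+1$ criteria, and let $J=\lceil2\alpha\ln(3m)/\epsilon^3\rceil$. For every power $F$ of $1+\epsilon$ in $[1,mU]$, we set $p(e)=1$ for all edges and repeat the following steps $J$ times.

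1. Let $\Phi=\sum_ep(e)$. Add the criterion $w_{k+1}(e)=p(e)/u(e)$ with budget $(1+\epsilon)\Phi/F$.
2. Compute a flow $g$ for these $k+1$ criteria by Proposition 4.7.
3. Multiply every $p(e)$ by $1+\epsilon g(e)/u(e)$, and round it up to a multiple of $1/J$.

Let $f$ be the sum of the $J$ flows. If $f\neq0$, divide it by its congestion $\kappa=\max_ef(e)/u(e)$. For every $F$ the result is feasible and uses only walks of weight at most $(1+\epsilon)\beta$. We return the result of largest value. The $O(J\epsilon^{-1}\log m)$ calls to Proposition 4.7 stay within the claimed time.

Assume $\mathrm{OPT}>0$ and consider the value $F$ with $F\le\mathrm{OPT}\le(1+\epsilon)F$. Scale an optimal flow down to value $F$. In any iteration, its total cost under $w_{k+1}$ is at most $\Phi$, because it is feasible. So at most $F/(1+\epsilon)$ of it uses paths that exceed the new budget, and at least $\epsilon F/2$ of it respects all $k+1$ budgets. Therefore $|g|\ge\epsilon F/(2\alpha)$ in every iteration, and
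$$\ln(3m)\le\epsilon^2|f|/F. \tag{4}$$

Every walk of $g$ has $w_{k+1}$-weight at most $(1+\epsilon)^2\Phi/F$. Hence the multiplication in step 3 increases $\Phi$ by
$$\epsilon\sum_eg(e)w_{k+1}(e)\le\epsilon(1+\epsilon)^2\Phi|g|/F .$$
Since $p(e)\ge1$, all roundings together contribute a factor of at most $(1+1/J)^J<3$. On the other hand, $1+\epsilon z\ge(1+\epsilon)^z$ for $z\in[0,1]$, so in the end $p(e)\ge(1+\epsilon)^{f(e)/u(e)}$. Thus
$$(1+\epsilon)^\kappa\le3m\exp\big(\epsilon(1+\epsilon)^2|f|/F\big).$$
With (4) and $\ln(1+\epsilon)\ge\epsilon/(1+\epsilon)$, this gives $\kappa\le(1+\epsilon)^4|f|/F$. The value of the result is therefore
$$|f|/\kappa\ge\mathrm{OPT}/(1+\epsilon)^5\ge(1-5\epsilon)\mathrm{OPT}.$$
Running the algorithm with $\epsilon/5$ in place of $\epsilon$ proves the theorem. ∎

## 5 Conclusion

When budgets may be exceeded by a fixed factor of $1+\epsilon$, a constant number of side constraints can be handled in almost-linear time, both for partially dynamic single-source shortest paths and for maximum flow in digraphs. Both algorithms maintain sets of nodes that pass a test for every weighted sum of the criteria, and these sets change in one direction only.

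Several questions remain. Can the dependence on $1/\epsilon$ in Theorem 4.1 be made polynomial, and can the flow respect one length bound exactly? For a single target and a fixed delay bound, the hardness argument of Section 1.2 does not apply. Can restricted shortest paths then be maintained without relaxing the delay? Finally, it would be interesting to bring the dependence on $\epsilon$ in Corollary 3.12 close to the factor $1/\epsilon$ known for one criterion.
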